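# Hamiltonian and contact groups, positive energy, and invariant cones

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

This article has two aims. The first is to decide whether the groups of Hamiltonian, volume preserving and contact diffeomorphisms of a manifold have positive energy representations, as the diffeomorphism group of the circle does. These groups make up three of Cartan's four series of simple infinite groups. The fourth series, the full diffeomorphism groups, was treated by Janssens and Niestijl [JNi]. For the other three we know of no earlier answer. The second aim is to decide the corresponding question for thermal (KMS) representations, and for representations of the Poisson algebra which need not integrate to a group.

Concerning the first aim, it is shown that a projective representation is trivial on the commutator subgroup as soon as one nontrivial flow is implemented with positive energy. For Hamiltonian and volume preserving groups the representation need not even be continuous (Theorem 5.1.1). For contact groups in dimension at least three, the result covers all continuous unitary representations and all smooth projective ones (Theorems 5.3.1 and 6.2.2).

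Concerning the second aim, it is shown that smooth thermal representations are trivial in the same sense (Theorem 6.3.1). We also obtain an obstruction to Dirac quantization in which positivity of the energy replaces irreducibility (Theorem 6.4.1).

The method comes from the work of Neeb and Salmasian on Lie supergroups [NS]. They observe that positivity of a few operators spreads to an invariant convex cone, and that lines in this cone act trivially. They analyze the cone by averaging over compact groups, by bracketing root vectors with their conjugates, and by shifting spectral subspaces. Here these arguments are localized on the manifold, and rapidly oscillating functions serve as root vectors.

## 2 Geometric background

This section fixes the notation and collects the local models which are needed later. Throughout, $M$ is a connected second countable manifold without boundary, of dimension $m$.

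### 2.1 Three series of groups

We consider the following structures and Lie algebras $\mathfrak g$ of vector fields.

- **(H)** A symplectic form $\omega$, with $m=2n\ge2$. Here $\mathfrak g$ consists of the Hamiltonian vector fields of compactly supported functions.
- **(S)** A volume form $\mu$, with $m\ge3$. Here $\mathfrak g$ consists of the fields $Y$ for which $\iota_Y\mu$ has a compactly supported primitive.
- **(K)** A contact structure $\ker\alpha$, with $m=2n+1\ge3$. Here $\mathfrak g$ consists of the compactly supported contact vector fields.

The bracket of $\mathfrak g$ is the negative of the usual commutator. A Hamiltonian function, a primitive of $\iota_Y\mu$, or the contact Hamiltonian $\alpha(Y)$ is called a *potential* of $Y$. By cutting off potentials, a structure preserving field on a ball can be made into an element of $\mathfrak g$ supported in that ball, without changing it near a given compact subset.

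Let $G$ be the group of time-one maps of the isotopies defined by compactly supported time dependent potentials, and let $G'$ be its commutator subgroup. The next theorem is due to Banyaga in case (H), to Thurston in case (S), and to Rybicki in case (K) (see [Ba1], [Ba2], [Ry]).

**Theorem 2.1.1.** *The group $G'$ is simple. It equals $G$, except in case (H) with $M$ noncompact, where it is the kernel of the Calabi homomorphism.*

**Lemma 2.1.2.**

(i) *Let $V$ be a neighborhood of $x\in M$. If a diffeomorphism $\gamma$ commutes with all commutators of elements of $G$ supported in $V$, then $\gamma(x)=x$.*

(ii) *Every nontrivial normal subgroup of $G$ contains $G'$.*

*Proof.* (i) Cutting off two noncommuting local fields yields nontrivial commutators supported in arbitrarily small neighborhoods of $x$. Since $\gamma$ preserves their supports, it fixes $x$.

(ii) Let $\gamma\ne1$ belong to the subgroup. By (i), its commutator with some element of $G'$ is nontrivial. Hence the subgroup meets the simple group $G'$ nontrivially. ∎

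### 2.2 Flow boxes

Fix a complete vector field $X\neq0$ whose flow $\varphi_t$ preserves $\omega$, $\mu$ or $\ker\alpha$. It need not belong to $\mathfrak g$, but its flow normalizes $G$. Let $M_X$ be the set where $X\ne0$ in cases (H) and (S), and the set where $\alpha(X)\neq0$ in case (K). This set is open and nonempty.

By the rectification and Darboux theorems, every point of $M_X$ is the center of a coordinate cube $V$ in which $X=\partial_1$ and the structure is given by
$$\sum_j dx_{2j-1}\wedge dx_{2j},\qquad dx_1\wedge\dots\wedge dx_m,\qquad\text{or}\qquad dx_1-\sum_j x_{2j+1}\,dx_{2j}.$$
In case (K) one uses the form $\alpha/\alpha(X)$, whose Reeb field is $X$. We call $V$ a *flow box*.

To $f\in C_c^\infty(V)$ we attach its Hamiltonian or contact vector field in cases (H) and (K), and the field $(\partial_2f)\partial_1-(\partial_1f)\partial_2$ in case (S). This identifies $C_c^\infty(V)$ with a subalgebra of $\mathfrak g$, which has the following properties.

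(a) Its bracket has the form
$$\{f,g\}=\Lambda(df,dg)+f\,Eg-g\,Ef,$$
where $\Lambda$ is a nowhere vanishing bivector field and $E\in\mathbb R\partial_1$.

(b) For small $t$ one has $\varphi_{t*}f=f(\,\cdot-te_1)$, where $e_1=(1,0,\dots,0)$.

(c) There is a frame $Y_1,\dots,Y_m$ on $V$ of structure preserving, divergence free fields such that $[Y_i,f]=-Y_if$.

For (c), take the coordinate fields in cases (H) and (S). In case (K), take $\partial_1$, $\partial_{2j}$ and $\partial_{2j+1}+x_{2j}\partial_1$.

**Lemma 2.2.1.** *In cases (H) and (S), let $X(x)\neq0$. Every neighborhood of $x$ contains the support of some $k\in G$ with $k(x)=x$ and $k_*X=-X$ near $x$. Completeness of $X$ is not needed here.*

*Proof.* In a flow box centered at $x$, cut off the generator of the rotations of the $(x_1,x_2)$-plane. Let $k$ be the element of its flow which is a half-turn near $x$. ∎

### 2.3 Tubes in contact manifolds

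In case (K), a *tube* is an open subset $T=(\mathbb R/\mathbb Z)\times B$ of $M$ on which the contact structure is defined by $\alpha_0=d\theta+\kappa$. Here $B\subseteq\mathbb R^{2n}$ is a ball, and $\kappa$ is a primitive of its standard symplectic form. Every nonempty open set contains a tube, by the neighborhood theorem [Ge, Sec. 2.5] applied to a closed transverse curve.

For $\phi\in\mathrm{Ham}_c(B)$ there is a unique $s_\phi\in C_c^\infty(B)$ with $\phi^*\kappa-\kappa=ds_\phi$. The formula
$$\tilde\phi(\theta,y)=(\theta-s_\phi(y),\phi(y))$$
defines an injective homomorphism $\mathrm{Ham}_c(B)\to G$. Each $\tilde\phi$ preserves $\alpha_0$ and commutes with the rotations in $\theta$. The flow of a contact Hamiltonian $h\in C_c^\infty(B)$, taken with respect to $\alpha_0$, is the lift of the Hamiltonian flow of $h$.

## 3 Algebraic background

Projective representations give rise to central extensions of $\mathfrak g$. We do not need to classify them. A bound on the order of their cocycles is enough.

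### 3.1 The order of a cocycle

For a covector $\xi\in(\mathbb R^m)^*$, set $e_\xi(x)=e^{i\xi(x)}$. Linear and bilinear maps are extended complex linearly.

**Proposition 3.1.1.** *Let $V$ be a flow box, and let $\psi$ be a real 2-cocycle of $\mathfrak g$ which is separately continuous on $C_c^\infty(V)$. Then there are distributions $c_0,\dots,c_m$ on $V$ such that*
$$\psi(f,g)=c_0(fg)+\sum_{j=1}^m c_j(g\,\partial_jf)\qquad\text{for all }f,g\in C_c^\infty(V).$$

*Proof.* Let $\Psi$ be the Schwartz kernel of $\psi$ on $V\times V$. Suppose that $f$ and $g$ are supported in disjoint balls, and cut off $Y_i$ inside the first ball. The cocycle identity and (c) give $\psi(Y_if,g)=0$. The same holds in the second variable, so $\Psi$ is locally constant off the diagonal. The complement of the diagonal is connected because $m\ge2$. Since $\Psi$ is antisymmetric, it vanishes there.

By the structure theorem for distributions supported on a linear subspace [Hö, Thm. 2.3.5], on each relatively compact subcube we can write
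$$\psi(f,g)=\sum_{|\gamma|\le r}c_\gamma(g\,\partial^\gamma f)$$
with uniquely determined distributions $c_\gamma$. Put $p(\xi)=\sum_{|\gamma|=r}(i\xi)^\gamma c_\gamma$.

Let $\xi+\eta+\zeta=0$, and apply the cocycle identity to $a_1e_{\lambda\xi}$, $a_2e_{\lambda\eta}$, $a_3e_{\lambda\zeta}$, where the $a_i$ are test functions. The result is a polynomial identity in $\lambda$. Since $\Lambda(\xi,\eta)=\Lambda(\eta,\zeta)=\Lambda(\zeta,\xi)$, the coefficient of $\lambda^{r+2}$ gives
$$\Lambda(\xi,\eta)\,\big(p(\xi)+p(\eta)+p(-\xi-\eta)\big)=0.$$
Every point has a neighborhood on which the first factor has no zeros, for all $(\xi,\eta)$ in some nonempty open set. The second factor is polynomial in $(\xi,\eta)$, so it vanishes identically.

Taking $\eta=\xi$ gives $(2+(-2)^r)p(\xi)=0$. Thus $r$ can be lowered as long as $r\ge2$. ∎

**Remark 3.1.2.** In case (H) the cocycles were classified by Janssens and Vizman [JV]. For a contact manifold of dimension one, $\Lambda$ vanishes and the proposition fails, since the Virasoro cocycle has order three.

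## 4 Unitary representations

Different degrees of regularity occur in the results, and this section sets them apart.

### 4.1 Positive energy

**Definition 4.1.1.** A *projective representation* of $G$ is any homomorphism $\bar\pi:G\to\mathrm{PU}(\mathscr H)$, where $\mathscr H$ is a complex Hilbert space. A strongly continuous unitary group $U_t=e^{itP}$ *implements* $X$ if
$$U_t\,\bar\pi(g)\,U_{-t}=\bar\pi(\varphi_tg\varphi_{-t})\qquad\text{for all }g\in G,\ t\in\mathbb R.$$
The representation has *positive energy* if $X$ is implemented with $P\ge0$.

Since a constant may be added to $P$, it suffices that $P$ be bounded below.

A unitary representation $\pi:G\to\mathrm U(\mathscr H)$ is called *continuous* if $\pi(g_j)\to\pi(g)$ strongly whenever $g_j\to g$ in $C^\infty$ with supports in a fixed compact set.

### 4.2 Infinitesimal and thermal representations

**Definition 4.2.1.** An *infinitesimal representation* consists of a dense subspace $\mathscr D\subseteq\mathscr H$, a linear map $\rho:\mathfrak g\to\mathrm{End}(\mathscr D)$ with skew symmetric values, and a unitary group $U_t=e^{itP}$ preserving $\mathscr D$, subject to three conditions.

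(i) $[\rho(Y),\rho(Z)]=\rho([Y,Z])+i\psi(Y,Z)$, with $\psi(Y,Z)\in\mathbb R$.

(ii) For $v,w\in\mathscr D$, the number $\langle\rho(Y)v,w\rangle$ is a distribution in the potential of $Y$.

(iii) $U_t\rho(Y)U_{-t}=\rho(\varphi_{t*}Y)+i\chi(t,Y)$, where $\chi(t,Y)\in\mathbb R$ is continuous in $t$.

By the Closed Graph Theorem, the vector $\rho(Y)v$ depends continuously on the potential. It follows that $\psi$ is a separately continuous cocycle.

**Definition 4.2.2.** A projective representation $\bar\pi$ with implementing group $U$ is *differentiable* if there is an infinitesimal representation $(\mathscr D,\rho,U)$ with the following property. For every $Y\in\mathfrak g$, the image under $\bar\pi$ of the flow of $Y$ lifts to a strongly continuous unitary group whose generator extends $\rho(Y)$.

Let $\mathscr M$ be the von Neumann algebra generated by the lifts of $\bar\pi(G)$. A differentiable representation is *thermal* if some unit vector $\Omega\in\mathscr D$ is cyclic and separating for $\mathscr M$, with modular operator $e^{-\beta P}$ for some $\beta>0$.

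A smooth projective representation of a Lie group lifts to a smooth unitary representation of a central extension [JNe1]. Hence smooth projective representations of $G\rtimes\mathbb R$ are differentiable, with $\mathscr D$ the space of smooth vectors. The GNS representations of smooth KMS states (see [Ni]) are thermal.

### 4.3 Known results

Positive energy representations of the diffeomorphism group of the circle were constructed in [GW]. Their relation to invariant cones is developed in [Ne]. For gauge groups, Janssens and Neeb [JNe2] proved a localization theorem which reduces the theory to one dimension.

The result closest to ours is that of [JNi]. For $m\ge2$, a smooth projective representation of $\mathrm{Diff}_c(M)\rtimes\mathbb R$ of *generalized positive energy* is trivial on the identity component of $\mathrm{Diff}_c(M)$. This condition, introduced in [Ni], covers both positive energy and thermal representations. It asks that for each vector in a dense subspace, the expectation values be bounded below on the adjoint orbit of $X$.

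That theorem is false for Hamiltonian groups. Let $M$ be compact and symplectic, let $X$ have Hamiltonian $H$, and let $G$ act on $L^2(M)$. For smooth $v$,
$$\langle (g_*X)v,v\rangle=\pm\int_M (H\circ g^{-1})\,\{v,\bar v\}\,\omega^n,$$
which is bounded in $g\in G$. The contact case has a different obstacle. The nonnegative contact Hamiltonians form a pointed invariant cone, the one underlying the order studied in [EP]. Thus the cone generated by a Reeb field contains no lines.

## 5 Positive energy and invariant convex sets

In [NS, Sec. 6.1], positive operators are shown to vanish because their sum vanishes. In cases (H) and (S) we use two conjugates of $X$ whose sum vanishes only near a point. Analytic continuation, as in the Reeh–Schlieder theorem [RS], then gives a global conclusion. Case (K) is reduced to case (H) by averaging.

### 5.1 Application to Hamiltonian and volume preserving groups

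**Theorem 5.1.1.** *In cases (H) and (S), every projective representation of $G$ of positive energy is trivial on $G'$.*

*Proof.* By Lemma 2.1.2(ii), it suffices to show that $\bar\pi$ is not injective. Assume that it is.

Fix $x\in M_X$. Choose $k$ as in Lemma 2.2.1, with support so small that it does not contain the orbit of $x$. Let $u$ be a unitary lift of $\bar\pi(k)$, and set
$$\gamma_t=\varphi_t\,k\,\varphi_t\,k^{-1},\qquad W_z=e^{izP}\,u\,e^{izP}\,u^{-1}.$$
The function $W_z$ is strongly continuous for $\operatorname{Im}z\ge0$ and holomorphic for $\operatorname{Im}z>0$. For real $t$ it satisfies
$$W_t\,\bar\pi(g)\,W_t^{-1}=\bar\pi(\gamma_tg\gamma_t^{-1}).$$

Since $k_*X=-X$ near $x$, there is a neighborhood $V$ of $x$ on which $\gamma_t$ is the identity for all small $t$. Let $g_1,g_2\in G$ be supported in $V$, let $g$ be their commutator, and let $w$ be the commutator of lifts of $\bar\pi(g_1)$ and $\bar\pi(g_2)$. For small $t$, the operator $W_t$ commutes with these two lifts up to scalars. Therefore $W_tw=wW_t$.

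By Schwarz reflection, applied to matrix coefficients, this equation holds for all real $t$. Injectivity shows that $\gamma_t$ commutes with $g$ for all $t$, and Lemma 2.1.2(i) gives $\gamma_t(x)=x$.

Hence $k\varphi_tk^{-1}(x)=\varphi_{-t}(x)$ for all $t$, so that $k_*X=-X$ along the entire orbit of $x$. But $k_*X=X\ne0$ at the points of this orbit outside the support of $k$. This is a contradiction. ∎

### 5.2 The convex set of positive generators

In the remainder of Section 5 we consider case (K). Let $\pi$ be a continuous unitary representation of $G$ of positive energy. Since $G$ is perfect, the relation $U_t\pi(g)U_{-t}=\pi(\varphi_tg\varphi_{-t})$ holds without a scalar factor.

Every $Y\in X+\mathfrak g$ is complete. Indeed its flow is $\varphi^Y_t=\varphi_tg_t$, where $g_t\in G$ is generated by the time dependent field $\varphi_t^*(Y-X)$. The operators
$$U^Y_t=U_t\,\pi(g_t)=e^{itP_Y}$$
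form a strongly continuous group which implements $Y$. Set
$$\mathscr C=\{\,Y\in X+\mathfrak g\mid P_Y\ge0\,\}.$$
This is an affine section of the cone of positive generators, and it contains $X$.

**Lemma 5.2.1.** *Suppose that $F_j(t)\to e^{itA}$ strongly for every $t$, where $A$ is self-adjoint and each $F_j$ is a finite product of unitary groups $e^{itB}$ with $B\ge0$. Then $A\ge0$.*

*Proof.* Let $h$ be a Schwartz function such that $\hat h(s)=\int h(t)e^{its}dt$ has compact support in $(-\infty,0)$. Moving the contour into the upper half-plane gives $\int h(t)F_j(t)\,dt=0$. By dominated convergence, $\hat h(A)=0$. ∎

**Proposition 5.2.2.** *The set $\mathscr C$ is $G$-invariant and convex. It is closed under limits $Y_j\to Y$ in $C^\infty$ for which the fields $Y_j-X$ are supported in a fixed compact set.*

*Proof.* Invariance follows from $U_t^{k_*Y}=\pi(k)U^Y_t\pi(k)^{-1}$. Closedness follows from the continuous dependence of flows on vector fields, the continuity of $\pi$, and Lemma 5.2.1.

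For $Y,Z\in\mathscr C$ we have
$$\big(U^Y_{t/2j}U^Z_{t/2j}\big)^j=U_t\,\pi\Big(\varphi_{-t}\big(\varphi^Y_{t/2j}\varphi^Z_{t/2j}\big)^j\Big).$$
The argument of $\pi$ fixes every point whose $X$-trajectory over $[-|t|,|t|]$ avoids the supports of $Y-X$ and $Z-X$. Its support therefore lies in a compact set independent of $j$.

By the product formula for flows, this argument converges to $\varphi_{-t}\varphi_t^{(Y+Z)/2}$. The convergence is in $C^\infty$, as one sees by applying the same formula to the prolonged fields on the bundles of $r$-frames. Lemma 5.2.1 gives $(Y+Z)/2\in\mathscr C$. Together with closedness, this proves convexity. ∎

In particular, if $Y\in\mathscr C$ and $k_s$ is a smooth compactly supported path in $G$, then
$$\int_0^1k_{s*}Y\,ds\in\mathscr C.\tag{1}$$

### 5.3 Application to contact groups

**Theorem 5.3.1.** *In case (K), every continuous unitary representation of $G$ of positive energy is trivial.*

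*Proof.* We first find an element of $\mathscr C$ which rotates a tube. Choose a tube $(\mathbb R/\mathbb Z)\times B_1\subseteq M_X$. After shrinking $B_1$, some element of $\mathfrak g$ equals $\partial_\theta$ on this tube. Let $r_s$ be its flow. By (1),
$$Y=\int_0^1r_{s*}X\,ds$$
belongs to $\mathscr C$. On the tube, $h_0=\alpha_0(Y)$ is independent of $\theta$. It has no zeros, because $\alpha_0(X)$ has constant sign there.

If $h_0$ is constant, put $X'=Y$. Otherwise choose $y_0\in B_1$ with $dh_0(y_0)\ne0$. Lemma 2.2.1 gives $k\in\mathrm{Ham}_c(B_1)$ with $h_0+h_0\circ k^{-1}=2h_0(y_0)$ near $y_0$, and we put $X'=\frac12(Y+\tilde k_*Y)$. In both cases $X'\in\mathscr C$, and
$$X'=c\,\partial_\theta,\qquad c\ne0,$$
on a smaller tube $T=(\mathbb R/\mathbb Z)\times B$.

Next we perturb $X'$ inside $\mathscr C$. Choose $g\in G$ which is supported in $T$ and does not preserve $\alpha_0$. The flow of any $\theta$-dependent contact Hamiltonian supported in $T$ contains such an element. By (1),
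$$X''=\int_0^1(r_sgr_{-s})_*X'\,ds\in\mathscr C.$$
Put $F=\alpha_0(g_*\partial_\theta)>0$. The field $Z=X''-X'$ is supported in $T$, with contact Hamiltonian
$$h(y)=c\int_0^1\big(F(\theta,y)-1\big)\,d\theta.$$
Since $(g^{-1})^*\alpha_0=\alpha_0/F$, the function $F^{-n-1}-1$ has integral zero with respect to $\alpha_0\wedge(d\alpha_0)^n$. Moreover
$$F^{-n-1}-1\ge-(n+1)(F-1),$$
with equality only where $F=1$. Hence $F-1$ has positive integral, and $h\neq0$.

The group $U^{X'}$ commutes with $\pi(\tilde\phi)$ for every $\phi\in\mathrm{Ham}_c(B)$. Thus $\mathrm{Ham}_c(B)$ acts on the spectral subspace $\mathscr H_N$ of $P_{X'}$ for the interval $[0,N]$. Since $X'$ and $Z$ commute,
$$U_t^{X''}=U_t^{X'}\,\pi(\varphi^Z_t).$$
On $\mathscr H_N$, the generator of $\pi(\varphi_t^Z)$ is therefore $P_{X''}-P_{X'}\ge-N$.

So the representation of $\mathrm{Ham}_c(B)$ on $\mathscr H_N$ has positive energy for the flow of $h$. By Theorem 5.1.1, the simple group $\mathrm{Ham}_c(B)'$ acts on $\mathscr H_N$ by scalars, and hence trivially. The union of the $\mathscr H_N$ is dense, so $\pi$ is not injective. Now apply Lemma 2.1.2(ii). ∎

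**Corollary 5.3.2.** *In each of the three cases, let $\pi$ be a continuous unitary representation of $G$ which is nontrivial on $G'$. Then for every nonzero $Y\in\mathfrak g$, the self-adjoint generator of its flow is unbounded both above and below.*

*Proof.* Apply Theorem 5.1.1 or Theorem 5.3.1 with $X=\pm Y$. ∎

## 6 Oscillating functions as root vectors

In this section we work with an infinitesimal representation. The brackets of root vectors with their conjugates, which are used in [NS, Sec. 6.2], are replaced by the brackets of $ae_\xi$ with $ae_{-\xi}$. The cone which these generate does contain lines.

### 6.1 The basic commutator

Fix an infinitesimal representation and a flow box $V$. For real $b\in C_c^\infty(V)$, define
$$\sigma_\xi(b)=\Lambda(\xi,db)-2\xi(E)b,\qquad S_\xi(b)=-i\rho(\sigma_\xi(b))+\sum_{j=1}^m\xi_jc_j(b),$$
with $c_j$ as in Proposition 3.1.1. The operator $S_\xi(b)$ is symmetric, and it is linear in $\xi$ and in $b$.

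For real $a\in C_c^\infty(V)$, property (a) and Proposition 3.1.1 give
$$\{ae_\xi,ae_{-\xi}\}=i\sigma_\xi(a^2),\qquad\psi(ae_\xi,ae_{-\xi})=i\sum_j\xi_jc_j(a^2).$$
The second formula uses $\psi(a,a)=0$. Write $\rho(f)^*=-\rho(\bar f)$ for the formal adjoint. Then
$$[A,A^*]=S_\xi(a^2)\qquad\text{for }A=\rho(ae_\xi).\tag{2}$$

If $\xi_1=0$, then $\sigma_\xi(b)=\Lambda(\xi,db)$. Since $\Lambda$ has rank at least two, there is a $\xi$ with $\xi_1=0$ for which the field $\Lambda(\xi,\cdot)$ is nonzero at the center of $V$. For this $\xi$,
$$\sigma_\xi(b)\ne0\quad\text{for every }b\ne0\text{ supported sufficiently near the center.}\tag{3}$$

### 6.2 Application to positive energy representations

**Proposition 6.2.1.** *Assume that $P\ge0$, and let $b\in C_c^\infty(V)$ be real.*

(i) *If $\xi_1=1$, then $S_\xi(b^2)\ge0$ on $\mathscr D$.*

(ii) *If $\xi_1=0$, then $\rho(\Lambda(\xi,db))$ is a scalar.*

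*Proof.* (i) Let $v_0\in\mathscr D$, and let $h_1,h_2$ be real test functions on $\mathbb R$ supported near $0$. Set
$$a=\int h_1(t)\,b(\,\cdot-te_1)\,dt,\qquad v=\int h_2(s)\,U_sv_0\,ds.$$
By Definition 4.2.1(iii), the map $s\mapsto\rho(f)U_sv_0$ is continuous for every $f$. Approximation by Riemann sums shows that $v$ lies in the domain of the closure of each $\rho(f)$. We use the same symbol for this closure.

The same approximation extends (2) to $v$ as an identity of quadratic forms. For $A_\lambda=\rho(ae_{\lambda\xi})$ and any $z\in\mathbb C$, it gives
$$\lambda\langle S_\xi(a^2)v,v\rangle=\|(A_\lambda^*+\bar z)v\|^2-\|(A_\lambda+z)v\|^2.\tag{4}$$

We show that the last term tends to zero as $\lambda\to+\infty$, for suitable $z=z_\lambda$. Since $\xi_1=1$, property (b) gives
$$ae_{\lambda\xi}=\int h_1(t)e^{i\lambda t}\,\varphi_{t*}(be_{\lambda\xi})\,dt.$$
Hence there is a scalar $z_\lambda$ such that, on $\mathscr D$,
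$$A_\lambda+z_\lambda=\int h_1(t)e^{i\lambda t}\,U_t\,\rho(be_{\lambda\xi})\,U_{-t}\,dt.$$
Apply this to $U_sv_0$, integrate against $h_2(s)$, and replace $s$ by $s+t$. We obtain
$$(A_\lambda+z_\lambda)v=\int\Big(\int h_1(t)h_2(s+t)\,e^{it(\lambda+P)}\,dt\Big)\rho(be_{\lambda\xi})\,U_sv_0\,ds,$$
where $s$ ranges over a compact interval.

The inner integral is the Fourier transform of a test function, evaluated at $\lambda+P\ge\lambda$. Its norm is therefore $O(\lambda^{-N})$ for every $N$, uniformly in $s$. By the Banach–Steinhaus Theorem, $\|\rho(be_{\lambda\xi})U_sv_0\|=O(\lambda^r)$ for some $r$, again uniformly in $s$. Thus $(A_\lambda+z_\lambda)v\to0$.

Now (4) gives $\langle S_\xi(a^2)v,v\rangle\ge0$. Letting first $h_2$ and then $h_1$ run through approximate identities proves (i).

(ii) By (i),
$$S_{dx_1}(b^2)+\tau S_\xi(b^2)\ge0\qquad\text{for every }\tau\in\mathbb R.$$
Hence $S_\xi(b^2)=0$. Polarization gives $S_\xi(bb')=0$ for all real $b'$, and we may take $b'=1$ on the support of $b$. ∎

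**Theorem 6.2.2.** *In each of the three cases, every differentiable projective representation with $P\geq0$ is trivial on $G'$. In particular, contact groups in dimension at least three have no nontrivial smooth projective representations of positive energy.*

*Proof.* By Proposition 6.2.1(ii) and (3), some nonzero $Y\in\mathfrak g$ acts on $\mathscr D$ by a scalar. The flow of $Y$ then lies in the kernel of $\bar\pi$, and Lemma 2.1.2(ii) applies. ∎

### 6.3 Application to thermal representations

In a thermal representation the positivity of $P$ is replaced by that of the double commutator which occurs in Bogoliubov's inequality. For this inequality and for modular theory we refer to [BR].

**Theorem 6.3.1.** *In each of the three cases, every thermal representation is trivial on $G'$.*

*Proof.* After adding scalars to $\rho$, we may assume that $\langle\rho(Y)\Omega,\Omega\rangle=0$ for all $Y$. Since $U_t\Omega=\Omega$, this makes $\chi=0$. Put $D=i\partial_1$. Differentiating the covariance relation gives
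$$P\rho(f)\Omega=\rho(Df)\Omega$$
for all complex $f\in C_c^\infty(V)$. In particular, $\rho(f)\Omega$ lies in the domain of every power of $P$.

For real $f$, the operator $\rho(f)$ is the derivative on $\mathscr D$ of a unitary group in $\mathscr M$. The Tomita operator $Je^{-\beta P/2}$ is closed and antilinear. Consequently, for complex $f$,
$$Je^{-\beta P/2}\rho(f)\Omega=\rho(f)^*\Omega=-\rho(\bar f)\Omega.$$
Let $\nu_f$ be the spectral measure of $P$ in the vector $\rho(f)\Omega$. From $JPJ=-P$ we get $d\nu_{\bar f}(-s)=e^{-\beta s}d\nu_f(s)$. It follows that
$$Q(f):=\big\langle[\rho(Df),\rho(\bar f)]\Omega,\Omega\big\rangle=\int s\,d\nu_f+\int s\,d\nu_{\bar f}=\int s(1-e^{-\beta s})\,d\nu_f\ge0.$$
Choose $C$ with $s\coth(\beta s/2)\le C(1+s^2)$ for all $s$. Then
$$\|\rho(Df)\Omega\|^2+\|\rho(Df)^*\Omega\|^2=\int s^2(1+e^{-\beta s})\,d\nu_f\le C\big(Q(f)+Q(Df)\big).\tag{5}$$

Take $\xi$ and a real $b\ne0$ as in (3), and put $f=be_{\lambda\xi}$ with $\lambda\in\mathbb R$. Since $\xi_1=0$, we have $D^jf=(D^jb)e_{\lambda\xi}$. By (a) and Proposition 3.1.1, both $Q(f)$ and $Q(Df)$ are affine functions of $\lambda$. They are nonnegative on $\mathbb R$, so they are constant.

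Put $a=\partial_1b\neq0$ and $A_\lambda=\rho(ae_{\lambda\xi})$. By (5), the vectors $A_\lambda\Omega$ and $A_\lambda^*\Omega$ are bounded in $\lambda$. Every $y\in\mathscr M'$ commutes with the unitary groups mentioned above, so (2) gives
$$\lambda\langle yS_\xi(a^2)\Omega,\Omega\rangle=\langle yA_\lambda^*\Omega,A_\lambda^*\Omega\rangle-\langle yA_\lambda\Omega,A_\lambda\Omega\rangle.$$
The right side is bounded in $\lambda$, and $\mathscr M'\Omega$ is dense. Hence $S_\xi(a^2)\Omega=0$.

Thus $\Omega$ is an eigenvector of the unitary group in $\mathscr M$ which lifts the flow of $\sigma_\xi(a^2)$. Since $\Omega$ is separating, this group consists of scalars. By (3) the flow is nontrivial, and Lemma 2.1.2(ii) completes the proof. ∎

### 6.4 Application to Dirac quantization

The Groenewold–van Hove obstruction and its variants combine Dirac's commutation rule with a requirement such as irreducibility (see [Go]). The next result assumes positivity of the energy instead. Only the flow of the given Hamiltonian is required to act on the Hilbert space.

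**Theorem 6.4.1.** *Let $(M,\omega)$ be symplectic. Let $f\mapsto\hat f$ be a linear map from $C_c^\infty(M)$ to symmetric operators on a common dense invariant domain $\mathscr D$, such that the matrix coefficients are distributions and*
$$[\hat f,\hat g]=i\hbar\,\widehat{\{f,g\}},\qquad\hbar>0.$$
*If $M$ is compact, assume that $\hat1$ is a scalar.*

*Let $H\in C^\infty(M)$ have isolated critical points and a complete flow $\varphi_t$. Suppose that a unitary group $U_t$ with semibounded generator preserves $\mathscr D$ and satisfies $U_t\hat fU_{-t}=\widehat{f\circ\varphi_{-t}}$. Then there is an operator $R$ such that*
$$\hat f=\Big(\int_Mf\,\omega^n\Big)R\qquad\text{for all }f.$$

*Proof.* After reversing time and adding a constant if necessary, we have $P\ge0$. The operators $-i\hat f/\hbar$ define, up to scalars, an infinitesimal representation.

In a flow box, Proposition 6.2.1(ii) shows that $\widehat{\partial_jf}$ is a scalar for every $j\ne2$. Consider the identity
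$$\partial_2f=\partial_2\big(\partial_1(x_1f)\big)-x_1\partial_2(\partial_1f).$$
Up to sign, $\partial_2$ and $x_1\partial_2$ act as brackets with cutoffs of $x_1$ and $x_1^2/2$. Hence $\widehat{\partial_2f}=0$. The same identity for the other ordered pairs of conjugate coordinates gives $\widehat{\partial_jf}=0$ for every $j$.

Thus every function of integral zero supported in a flow box is mapped to zero. The set $M_X$ of regular points of $H$ is connected, so every function of integral zero in $C_c^\infty(M_X)$ is a finite sum of such functions.

Choose $f_0\in C_c^\infty(M_X)$ of integral one, and set $R=\hat f_0$. Each $\{f_0,g\}$ has integral zero and support in $M_X$, so $R$ commutes with all $\hat g$. Replace $\hat f$ by $\hat f-(\int f\omega^n)R$. This preserves the commutation rule, and the new map vanishes on $C_c^\infty(M_X)$.

It remains to treat a Darboux chart containing a single critical point. Let $I_r$ be the space of test functions in the chart which vanish to order at least $r$ at that point. For $v\in\mathscr D$, the vector valued distribution $f\mapsto\hat fv$ is supported at the point, so it vanishes on some $I_r$.

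Suppose that $r\ge3$ and $f\in I_r$. For any $g$ we have $\{f,\{f,g\}\}\in I_{2r-3}\subseteq I_r$. Therefore
$$\hat f^{\,2}\hat gv=[\hat f,[\hat f,\hat g]]v=0.$$
Symmetry of $\hat f$ gives $\hat f\hat gv=0$, and hence $\widehat{\{f,g\}}v=0$. These brackets span $I_{r-1}$ modulo $I_r$, so $r$ can be lowered.

It follows that $I_2$ annihilates every $v\in\mathscr D$. The kernel of $f\mapsto\hat f$ is a Lie ideal, and the ideal generated by $I_2$ contains all test functions in the chart. ∎

## 7 Conclusion

Together with [JNi], the results above show that among Cartan's four series, nontrivial smooth projective representations of positive energy or of thermal type occur only in dimension one, apart from those which factor through the Calabi homomorphism. In Section 6 the distinction is made by the bivector $\Lambda$. When it is nonzero, it bounds the order of the cocycles and produces lines in the cone of commutators. For the circle it vanishes, and neither conclusion holds.

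Two regularity questions are not settled here. We do not know whether the contact case holds for arbitrary projective representations, as cases (H) and (S) do. We also do not know whether differentiability can be dropped from Theorem 6.3.1.
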